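# A short proof of the reduction theorem for derived Hochschild cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramov, Iyengar, Lipman and Nayak showed that the derived Hochschild cohomology of a commutative $K$-algebra $S$ with coefficients in $M\otimes^{\mathsf L}_KN$ can be computed over $S$ itself, using the relative dualizing complex. We prove their theorem in full from one Koszul complex and Hom–tensor adjunction. The proof writes down an injective resolution of the coefficients, on which the two sides of the formula are the same complex. It also gives the formula without assuming that $S$ has finite flat dimension over $K$.

## 1. Introduction

Let $\sigma\colon K\to S$ be a homomorphism of commutative rings, and let $\mathsf D(S)$ be the unbounded derived category of $S$. For $M,N\in\mathsf D(S)$ write
$$
\mathrm{HH}(M,N)=\mathrm{RHom}_{S\otimes^{\mathsf L}_KS}(S,\,M\otimes^{\mathsf L}_KN)\in \mathsf D(S).
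$$
The definition is recalled in §2. Let $\mathsf P(\sigma)\subset \mathsf D(S)$ consist of the complexes that have finitely generated total cohomology and are isomorphic in $\mathsf D(K)$ to bounded complexes of flat modules.

**Theorem A** ([AILN, Theorems 1 and 4.1]). *Let $K$ be noetherian, and let $S$ be essentially of finite type and of finite flat dimension over $K$. There is a complex $D\in\mathsf P(\sigma)$, unique up to isomorphism, for which there are isomorphisms in $\mathsf D(S)$*
$$
\mathrm{HH}(M,N)\simeq \mathrm{RHom}_S(\mathrm{RHom}_S(M,D),N), \tag{1}
$$
*natural in $M\in\mathsf P(\sigma)$ and $N\in\mathsf D(S)$. For the same $M$ and $N$ there are natural isomorphisms*
$$
\mathrm{HH}(\mathrm{RHom}_S(M,D),N)\simeq \mathrm{RHom}_S(M,N). \tag{2}
$$
*If $S$ is a quotient of a localization $P$ of $K[x_1,\dots,x_d]$, then $D\simeq\mathrm{RHom}_P(S,P[d])$.*

Since $\Omega^d_{P|K}\cong P$, this $D$ is the relative dualizing complex $D^\sigma$ of [AILN].

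### Earlier proofs

The case of flat algebras and modules is due to Avramov and Iyengar; see the introduction of [AILN].

The proof of Theorem A in [AILN, §4] reduces to the diagonal $P\otimes_KP\to P$ of an essentially smooth algebra. It has ten steps and uses four auxiliary DG algebras and eight module resolutions. It relies on the Hochschild–Kostant–Rosenberg theorem, on the independence of $D^\sigma$ from the smooth factorization, and on a model-categorical comparison of resolutions. A separate argument recovers $S$-linearity. Lipman [L2, §1] calls the reduction to the smooth case "the main difficulty in the proof".

The other approaches I know go through a duality theory.

* For flat maps, reduction formulas follow from the functor $f^!$ and its base change theorem: see [AILN, §6], Iyengar–Lipman–Neeman [ILN], and Neeman [Ne].
* Shaul uses rigid dualizing complexes to treat algebras over a field that are finite over their center [S1], and DG rings over a Gorenstein base of finite Krull dimension [S2].
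* Jiang [J] obtains formulas of this type for maps of finite Tor-amplitude, using $\infty$-categories of sheaves supported on the diagonal.

### What is new

We give a direct proof that uses none of this machinery and no result of [AILN]. It yields a more general statement. Call a complex *perfect over $P$* if it is isomorphic in $\mathsf D(P)$ to a bounded complex of finitely generated projective modules.

**Theorem B.** *Let $K$ be any commutative ring, $P=V^{-1}K[x_1,\dots,x_d]$ a localized polynomial ring, and $S$ any commutative $P$-algebra. Put $D=\mathrm{RHom}_P(S,P[d])$. Then there are natural isomorphisms (1) and (2) for all $M,N\in\mathsf D(S)$ with $M$ perfect over $P$.*

The simplification comes from resolving **only the first factor** of $S\otimes_K^{\mathsf L}S$. The diagonal of $P$ is then replaced by the graph $R=P\otimes_KS\to S$. This is a map of ordinary $S$-algebras whose kernel is generated by $d$ polynomial variables. In outline, the proof of (2) is
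$$
\begin{aligned}
\mathrm{HH}(\mathrm{RHom}_P(M,P[d]),N)
&\simeq \mathrm{RHom}_{S\otimes^{\mathsf L}_KS}\big(S,\mathrm{RHom}_P(M,P[d]\otimes_K N)\big) &&\text{($M$ is perfect)}\\
&\simeq \mathrm{RHom}_S\big(M,\mathrm{RHom}_R(S,P[d]\otimes_K N)\big) &&\text{(adjunction)}\\
&\simeq \mathrm{RHom}_S(M,N) &&\text{(Koszul complex).}
\end{aligned}
$$
The second copy of $S$ is never resolved, so every step is $S$-linear.

The ingredients are classical. The adjunction is an associativity formula of Cartan and Eilenberg [CE, IX.2]. Lemma 2 is the simplest case of the fundamental local isomorphism [H, III.7]. Viewing the diagonal as a section of a projection is also the idea of the geometric argument for flat maps in [AILN, §6]. The contribution here is to carry out that idea on the graph, where it needs no functor $f^!$, no flatness of $S$, and no boundedness of $N$.

Sections 2–4 contain the complete proofs of Theorems A and B. Section 5 contains two complements.

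## 2. Conventions and the definition of HH

Complexes are cohomologically graded, the Koszul sign rule is in force, and an unadorned $\otimes$ means $\otimes_K$.

A DG module $F$ over a DG algebra $A$ is *h-projective*, *h-flat* or *h-injective* if, respectively, $\mathrm{Hom}_A(F,-)$, $-\otimes_AF$ or $\mathrm{Hom}_A(-,F)$ preserves acyclicity. These properties are invariant under homotopy equivalence. Over a ring, a bounded above complex of projective (flat) modules is h-projective (h-flat).

We use three standard facts. See [Ke] or [Y2] for the first two and [Av, §2.1] for the third.

**(F1)** Every DG module has a semifree resolution and an h-injective resolution, both functorial up to homotopy. Semifree modules are h-projective and h-flat. A quasi-isomorphism of h-projective modules is a homotopy equivalence. A quasi-isomorphism of h-flat modules remains one after tensoring with any DG module.

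**(F2)** If $A\to A'$ is a quasi-isomorphism of DG algebras, restriction $\mathsf D(A')\to\mathsf D(A)$ is an equivalence, with quasi-inverse $A'\otimes^{\mathsf L}_A-$.

**(F3)** For a commutative $P$-algebra $S$ there is a quasi-isomorphism of DG $P$-algebras $B\to S$, with $B$ graded-commutative, zero in positive degrees, and degreewise free over $P$. This is Tate's construction: map a polynomial $P$-algebra onto $S$ and adjoin variables to kill cycles.

If $A$ is h-flat or h-projective over a commutative base ring $k$, then so is every semifree $A$-module $F$. Indeed, $W\otimes_kF=(W\otimes_kA)\otimes_AF$ and $\mathrm{Hom}_k(F,W)=\mathrm{Hom}_A(F,\mathrm{Hom}_k(A,W))$.

A *flat resolution* of $S$ is a quasi-isomorphism of DG $K$-algebras $A\to S$, with $A$ zero in positive degrees and degreewise flat over $K$. Given flat resolutions $A$ and $A'$, choose semifree resolutions $M_A\to M$ over $A$ and $N_{A'}\to N$ over $A'$, and put
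$$
\mathrm{HH}_{A,A'}(M,N)=\mathrm{RHom}_{A\otimes A'}(S,\,M_A\otimes N_{A'}).
$$
Here, for a map of DG algebras $E\to S$, the functor $\mathrm{RHom}_E(S,-)\colon\mathsf D(E)\to\mathsf D(S)$ is right adjoint to restriction. It is computed by applying $\mathrm{Hom}_E(S,-)$ to an h-injective resolution.

By definition [AILN, §3], $\mathrm{HH}=\mathrm{HH}_{A,A^{\mathrm{op}}}$ for a chosen flat resolution $A$. The next lemma makes our proof valid for every choice. We do not need the finer fact that different choices are related by canonical isomorphisms [AILN, Theorem 3.2], [Y1].

**Lemma 1.** *Let $A,A',B$ be flat resolutions of $S$. Let $G$ be a DG $B$-module that is h-flat over $K$, with a given isomorphism $G\simeq M$ in $\mathsf D(B)$. There is a natural isomorphism in $\mathsf D(S)$*
$$
\mathrm{HH}_{A,A'}(M,N)\simeq \mathrm{RHom}_{B\otimes S}(S,\,G\otimes N).
$$

*Proof.* Since $A$ and $M_A$ are h-flat over $K$, the maps $A\otimes A'\to A\otimes S$ and $M_A\otimes N_{A'}\to M_A\otimes N$ are quasi-isomorphisms. Restriction along the first is an equivalence by (F2). It commutes with the restriction functors from $\mathsf D(S)$, hence with their right adjoints. Therefore
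$$
\mathrm{HH}_{A,A'}(M,N)\simeq \mathrm{RHom}_{A\otimes S}(S,\,M_A\otimes N).
$$
So $\mathrm{HH}_{A,A'}$ is independent of $A'$ up to natural isomorphism. By symmetry it is independent of $A$, and we may take $A=B$. The given isomorphism is represented by a quasi-isomorphism $M_B\to G$, unique up to homotopy. By (F1), $M_B\otimes N\to G\otimes N$ is a quasi-isomorphism. ∎

## 3. Proof of Theorem B

Put $\omega=P[d]$ and $R=P\otimes S$. We regard $S$-modules as $R$-modules through the multiplication map $R\to S$.

### 3.1. The Koszul complex of the graph

Let $s_i\in S$ be the image of $x_i$. Put $t_i=x_i\otimes1-1\otimes s_i$, and let $C$ be the Koszul complex on $t_1,\dots,t_d$ over $R$.

**Lemma 2.** *For every complex $N$ of $S$-modules:*

(a) *the augmentation $C\otimes_SN\to N$ is a quasi-isomorphism of complexes of $R$-modules;*

(b) *there is a natural isomorphism $\mathrm{RHom}_R(S,\omega\otimes N)\simeq N$ in $\mathsf D(S)$.*

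*Proof.* (a) The ring $R$ is the localization at $V$ of $S[x_1,\dots,x_d]=S[t_1,\dots,t_d]$. Over this polynomial ring, the Koszul complex on the variables $t_i$, augmented to $S$, is a bounded exact complex of free $S$-modules. It is therefore contractible over $S$, and stays exact after applying $-\otimes_SN$. Now localize at $V$, which already acts invertibly on $N$.

(b) By (a), $C$ is a finite free resolution of $S$ over $R$. Koszul complexes are self-dual: $\mathrm{Hom}_R(C,R[d])\cong C$. Since $\omega\otimes N=R[d]\otimes_SN$, we get
$$
\mathrm{RHom}_R(S,\omega\otimes N)\simeq\mathrm{Hom}_R(C,R[d])\otimes_SN\cong C\otimes_SN\simeq N
$$
in $\mathsf D(R)$. Restrict along $S\to R$. The composite $S\to R\to S$ is the identity, so both ends recover their original $S$-module structures. ∎

### 3.2. The dual of $M$

Choose an h-injective resolution $\omega\to Q$ over $P$. Then $D=\mathrm{Hom}_P(S,Q)$ is h-injective over $S$, so $\mathrm{RHom}_S(M,D)$ is represented by
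$$
M^\dagger:=\mathrm{Hom}_S(M,D)=\mathrm{Hom}_P(M,Q).
$$
Let $M$ be perfect over $P$. Then $M^\dagger$ is perfect over $P$, and the $S$-linear evaluation map $M\to M^{\dagger\dagger}$ is a quasi-isomorphism. Both claims can be checked in $\mathsf D(P)$, where they are ordinary duality for bounded complexes of finitely generated projectives.

Thus (1) follows by applying (2) to $M^\dagger$. It remains to prove (2).

### 3.3. Proof of (2)

Take $B\to S$ as in (F3). It is a flat resolution, because $P$ is flat over $K$. Put
$$
E=B\otimes S=B\otimes_PR .
$$
Choose a semifree resolution $F\to M$ over $B$ and an h-injective resolution $\omega\otimes N\to I$ over $R$. The complex $\mathrm{Hom}_P(F,I)$ is a DG $E$-module, with $B$ acting through $F$ and $R$ acting through $I$. We show that it is an h-injective resolution of $M^\dagger\otimes^{\mathsf L}N$, and then apply $\mathrm{Hom}_E(S,-)$.

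**Step 1: it represents the coefficients.** Put $F^\vee=\mathrm{Hom}_P(F,\omega)$. Since $F$ is h-projective over $P$ and $Q$ is h-injective, there are $B$-linear quasi-isomorphisms
$$
F^\vee\longrightarrow \mathrm{Hom}_P(F,Q)\longleftarrow M^\dagger .
$$
Since $M$ is perfect, $F$ is homotopy equivalent over $P$ to a bounded complex $F_0$ of finitely generated projectives. Hence $F^\vee$ is h-flat over $P$, and so over $K$. Lemma 1 gives
$$
\mathrm{HH}(M^\dagger,N)\simeq\mathrm{RHom}_E(S,F^\vee\otimes N).
$$
Consider the $E$-linear maps
$$
F^\vee\otimes N\longrightarrow\mathrm{Hom}_P(F,\omega\otimes N)\longrightarrow\mathrm{Hom}_P(F,I).
$$
The first sends $\varphi\otimes n$ to $f\mapsto(-1)^{|n||f|}\varphi(f)\otimes n$. It is bijective with $F_0$ in place of $F$, so it is a quasi-isomorphism. The second is a quasi-isomorphism because $F$ is h-projective over $P$.

**Step 2: it is h-injective.** For every DG $E$-module $T$, adjunction gives an isomorphism of complexes
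$$
\mathrm{Hom}_E(T,\mathrm{Hom}_P(F,I))\cong\mathrm{Hom}_R(T\otimes_BF,I). \tag{3}
$$
Both sides consist of the pairings $T\times F\to I$ that are $B$-balanced and $R$-linear in $T$. If $T$ is acyclic, so is $T\otimes_BF$, because $F$ is semifree. The right side of (3) is then acyclic, because $I$ is h-injective. Hence $\mathrm{Hom}_P(F,I)$ is h-injective over $E$.

**Step 3: take $T=S$.** The ring $R$ acts on $S\otimes_BF$ through $R\to S$. Steps 1 and 2 therefore give, $S$-linearly,
$$
\begin{aligned}
\mathrm{HH}(M^\dagger,N)&\simeq \mathrm{Hom}_E(S,\mathrm{Hom}_P(F,I))\\
&\cong\mathrm{Hom}_R(S\otimes_BF,\,I)\\
&\cong\mathrm{Hom}_S\big(S\otimes_BF,\ \mathrm{Hom}_R(S,I)\big).
\end{aligned}
$$
By (F2), $S\otimes_BF\to M$ is a semifree resolution over $S$. By Lemma 2(b), $\mathrm{Hom}_R(S,I)\simeq N$ in $\mathsf D(S)$. So the last complex is $\mathrm{RHom}_S(M,N)$, which proves (2).

For naturality, note that $B$, $C$ and $Q$ are fixed, while $F$ and $I$ are functorial up to homotopy. So the isomorphisms above are natural for chain maps of $M$ and of $N$. Every morphism in $\mathsf D(S)$ is a chain map composed with the inverse of a quasi-isomorphism, so they are natural for all morphisms in $\mathsf D(S)$. ∎

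## 4. Proof of Theorem A

Let $K$ be noetherian and $S$ essentially of finite type over $K$. Choose a surjection $P=V^{-1}K[x_1,\dots,x_d]\to S$. The following lemma is known (compare [AILN, Lemma 1.4]), and the same Koszul complex proves it.

**Lemma 3.** *A complex $M\in\mathsf D(S)$ lies in $\mathsf P(\sigma)$ if and only if it is perfect over $P$.*

*Proof.* The "if" direction holds because $P$ is noetherian and flat over $K$.

Let $M\in\mathsf P(\sigma)$. Then $P\otimes M$, with $P$ acting on the first factor, is isomorphic in $\mathsf D(P)$ to a bounded complex of flat modules. By Lemma 2(a), $M\simeq C\otimes_SM$ in $\mathsf D(P)$. Filtering $C$ by degree gives a finite filtration of $C\otimes_SM$ whose quotients are finite sums of shifts of $R\otimes_SM=P\otimes M$. Hence $M$ has finite flat dimension over $P$.

Since $\mathrm H(M)$ is finitely generated over the noetherian ring $P$, the complex $M$ has a bounded above resolution by finitely generated free $P$-modules. Far enough to the left, the cokernel of the differential is flat and finitely generated, hence projective. Truncating there shows that $M$ is perfect. ∎

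By Lemma 3 and Theorem B, the complex $D=\mathrm{RHom}_P(S,P[d])$ satisfies (1) and (2) for all $M\in\mathsf P(\sigma)$ and $N\in\mathsf D(S)$. So far we have assumed nothing about the flat dimension of $S$.

Now let $S$ have finite flat dimension over $K$, so that $S\in\mathsf P(\sigma)$. Then $D=S^\dagger$ lies in $\mathsf P(\sigma)$, by §3.2 and Lemma 3.

Suppose that $D'$ also satisfies (1). Taking $M=S$ and applying $\mathrm H^0$ gives isomorphisms of functors
$$
\mathrm{Hom}_{\mathsf D(S)}(D',-)\cong \mathrm H^0\,\mathrm{HH}(S,-)\cong\mathrm{Hom}_{\mathsf D(S)}(D,-).
$$
By Yoneda's lemma, $D'\simeq D$. In particular $D$ does not depend on the presentation of $S$. This proves Theorem A. ∎

## 5. Complements

Nothing in this section is used above.

### 5.1. Hochschild homology

For algebras as in Theorem A, the next formula is [AILN, Theorem 4.6], whose proof is omitted there. The flat case is treated in [ILN] using Grothendieck duality.

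**Proposition 4.** *Under the hypotheses of Theorem B there is a natural isomorphism*
$$
S\otimes^{\mathsf L}_{S\otimes^{\mathsf L}_KS}\mathrm{RHom}_K(M,N)\simeq \mathrm{RHom}_S(M,D)\otimes^{\mathsf L}_SN .
$$

*Proof.* For flat resolutions $A$ and $A'$, the left side means
$$
S\otimes^{\mathsf L}_{A\otimes A'}\mathrm{Hom}_K(M_{A^{\mathrm{op}}},J'),
$$
where $N\to J'$ is an h-injective resolution over $A'$. Choose it as a composite $N\to J\to J'$, with $N\to J$ an h-injective resolution over $S$. Consider the maps
$$
\mathrm{Hom}_K(M,J')\longrightarrow\mathrm{Hom}_K(M_{A^{\mathrm{op}}},J')\longleftarrow\mathrm{Hom}_K(M_{A^{\mathrm{op}}},J).
$$
The first two complexes compute $\mathrm{RHom}_K(M,N)$, since $J'$ is h-injective over $K$. So does the third, since it equals $\mathrm{Hom}_S(S\otimes M_{A^{\mathrm{op}}},J)$ and $M_{A^{\mathrm{op}}}$ is h-flat over $K$. Thus both maps are quasi-isomorphisms.

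The first complex does not involve $A$, and the third does not involve $A'$. The proof of Lemma 1, with left adjoints in place of right adjoints, now identifies the left side with $S\otimes_E^{\mathsf L}\mathrm{Hom}_K(F,J)$, in the notation of §3.3.

The complex $W=\mathrm{Hom}_K(P,J)=\mathrm{Hom}_S(R,J)$ is h-injective over $R$, and $\mathrm{Hom}_R(S,W)=J$. Self-duality of $C$ gives
$$
S\otimes_R^{\mathsf L}W[-d]\simeq\mathrm{Hom}_R(C,W)\simeq N.
$$
As in Lemma 2, this holds in $\mathsf D(S)$. As in Step 1, evaluation is an $E$-linear quasi-isomorphism
$$
F^\vee\otimes_PW[-d]\longrightarrow\mathrm{Hom}_P(F,W)=\mathrm{Hom}_K(F,J).
$$
Take semifree resolutions $G\to F^\vee$ over $B$ and $W'\to W[-d]$ over $R$. Since $G$ and $F^\vee$ are h-flat over $P$, the module $G\otimes_PW'$ is a semifree resolution of $\mathrm{Hom}_K(F,J)$ over $E=B\otimes_PR$. Finally,
$$
S\otimes_E(G\otimes_PW')\cong(S\otimes_BG)\otimes_S(S\otimes_RW')\simeq M^\dagger\otimes^{\mathsf L}_SN .
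$$
Naturality follows as in §3.3. ∎

### 5.2. Flat maps of schemes

For completeness we derive the global analogue, [AILN, Theorem 2]. Its statement involves $f^!$, so here we do quote Grothendieck duality. The outline is that of [AILN, §6], and only the local verification is shortened.

Let $f\colon X\to Y$ be a flat, separated, essentially finite-type map of noetherian schemes. Let $\pi_1,\pi_2\colon X\times_YX\to X$ be the projections and $\delta$ the diagonal. Put $\mathcal D=f^!\mathcal O_Y$ and $M^\dagger=\mathrm R\mathcal Hom(M,\mathcal D)$. A *chart* is an affine open $\operatorname{Spec}S\subset X$ mapping into an affine open $\operatorname{Spec}K\subset Y$. We use these standard facts [H, Ch. III], [L1, Ch. 4], [Na, §5].

1. On a chart, $\mathcal D$ is the sheafification of $D$. This follows from the formulas for $(-)^!$ of affine spaces, localizations and closed immersions.
2. For $N\in\mathsf D^+_{\mathrm{qc}}(X)$ one has $\delta^!\pi_2^!N\simeq N$ and $\pi_2^!N\simeq\pi_1^*\mathcal D\otimes^{\mathsf L}_{\mathcal O}\pi_2^*N$. The latter combines flat base change with the tensor formula [Na, 5.3 and 5.9].
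3. For $U\in\mathsf D^-_{\mathrm{coh}}$ and $W\in\mathsf D^+_{\mathrm{qc}}$ on $X\times_YX$, one has $\delta^!\mathrm R\mathcal Hom(U,W)\simeq\mathrm R\mathcal Hom(\mathsf L\delta^*U,\delta^!W)$.

**Proposition 5.** *Let $N\in\mathsf D^+_{\mathrm{qc}}(X)$. Let $M$ be a complex on $X$ that comes from an object of $\mathsf P(\sigma)$ on each chart. Then*
$$
\delta^!(\pi_1^*M\otimes_{\mathcal O}^{\mathsf L}\pi_2^*N)\simeq\mathrm R\mathcal Hom(M^\dagger,N).
$$

The complexes $M$ of [AILN, Theorem 2] satisfy this hypothesis, because Tor-amplitude is tested on stalks.

*Proof.* We first show that the evaluation map
$$
\varepsilon\colon\ \pi_1^*M^\dagger\otimes^{\mathsf L}_{\mathcal O}\pi_2^*N\longrightarrow\mathrm R\mathcal Hom(\pi_1^*M,\ \pi_1^*\mathcal D\otimes^{\mathsf L}_{\mathcal O}\pi_2^*N)
$$
is an isomorphism. The products of two charts over a common $\operatorname{Spec}K$ cover $X\times_YX$. On such a product, $\varepsilon$ is the sheafification of the natural map
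$$
\mathrm{RHom}_S(M,D)\otimes_K^{\mathsf L}L\longrightarrow\mathrm{RHom}_S(M,D\otimes^{\mathsf L}_KL),
$$
where $L$ represents $N$ on the second chart.

This map is defined for every $L\in\mathsf D(K)$, and it is an isomorphism for $L=K$. Since $S$ is perfect over $P$, we have $D\otimes^{\mathsf L}_KL\simeq\mathrm{RHom}_P(S,\omega\otimes L)$, so the target is $\mathrm{RHom}_P(M,\omega\otimes L)$. Since $M$ is perfect over $P$, both sides are exact functors of $L$ that preserve direct sums. As $K$ generates $\mathsf D(K)$, the map is an isomorphism for every $L$.

Applying $\delta^!$ to $\varepsilon$ and using facts 2 and 3 gives
$$
\delta^!(\pi_1^*M^\dagger\otimes^{\mathsf L}_{\mathcal O}\pi_2^*N)\simeq\mathrm R\mathcal Hom(M,N).
$$
By fact 1, §3.2 and Lemma 3, the complex $M^\dagger$ satisfies the same hypothesis as $M$, and $M\to M^{\dagger\dagger}$ is an isomorphism. Replace $M$ by $M^\dagger$. ∎
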